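\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ccb}{C_{\mathrm{cb}}}

\begin{document}

\title[Ellipses and the Crouzeix constant]{A Poincar\'e inequality, ellipses and the constant in Crouzeix's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Poincar\'e inequality for the double-layer kernel of a convex domain. Using it, we show that the numerical range of every square matrix is a complete $(2-c\varepsilon^2)$-spectral set, where $c>0$ is an absolute constant and $\varepsilon$ is the relative Hausdorff distance from the numerical range to the nearest ellipse. The exponent $2$ is optimal, and no ellipse admits a constant below $2$. As an application, we determine all convex domains, bounded or not, whose Crouzeix constant equals $2$. We also find the exact constant for the sectors of opening $\pi/4,\pi/8,\pi/16,\dots$.
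\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In 2004, Crouzeix \cite{Cr04} conjectured that the numerical range $W(A)$ of a square matrix $A$ is a $2$-spectral set for $A$, and he settled the $2\times2$ case. Mashreghi, Moucha, O'Loughlin, Ransford and Roth \cite[Theorem~5.1]{MMORR} derived that case from their Schwarz--Jack lemma, seeking an argument that makes little use of the fact that $W(A)$ is then an ellipse. The conjecture has since been proved in all dimensions by Jin \cite{Ji26a} and by Lorist and Schwenninger \cite{LS26}, and for matrix-valued polynomials by OpenAI \cite{OAI26}. Our purpose is to show that ellipses are special after all: they are the only obstruction to a better inequality. We prove that
\[
\|p(A)\|\le\bigl(2-c\,\varepsilon(W(A))^2\bigr)\max_{z\in W(A)}\|p(z)\|
\]
for all square matrices $A$ and all matrix-valued polynomials $p$. Here $c>0$ is an absolute constant, and $\varepsilon(K)$ is the Hausdorff distance from $K$ to the family of ellipses, divided by the diameter of $K$.

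The main tool is a Poincar\'e inequality for convex domains, established in \S\ref{S:poincare}. The displayed estimate is deduced in \S\ref{S:nr}. In \S\ref{S:two} we show that it has the right order, and we characterize the convex domains for which the constant $2$ cannot be lowered. Finally, in \S\ref{S:sectors}, an interpolation argument closes the gap between the upper and lower bounds of Putinar and Tsikalas \cite{PT26} for an infinite sequence of sectors.

\section{A Poincar\'e inequality}\label{S:poincare}

We write $m$ for normalized Lebesgue measure on the unit circle $\T$, and $\|\cdot\|_p$ for the norm of $L^p(m)$. The \emph{frequencies} of a function on $\T$ are the indices of its non-zero Fourier coefficients. The notation $u\lesssim v$ means that $u\le Cv$ for an absolute constant $C>0$.

Throughout this section, $\Omega$ is a bounded convex domain with analytic boundary. After a translation and a dilation, its exterior is the conformal image of $\{|w|>1\}$ under a map
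\begin{equation}\label{E:psi}
\psi(w)=w+\frac{\psi_1}{w}+\rho(w),\qquad \rho(w)=\sum_{j\ge2}\psi_jw^{-j},
\end{equation}
which is univalent on a neighbourhood of $\{|w|\ge1\}$. By standard results \cite[Chapter~2]{Du83}, we have $\diam\Omega\le4$ and
\[
a:=\frac{\operatorname{area}\Omega}{\pi}=1-\sum_{j\ge1}j|\psi_j|^2.
\]
For $w\in\T$, the vector $\nu(w):=w\psi'(w)$ is an outward normal to $\partial\Omega$ at $\psi(w)$. Set
\[
\ell(w,z):=2\Re\bigl(\overline{\nu(w)}(\psi(w)-z)\bigr),
\qquad
\Lambda(w):=\max_{z\in\overline\Omega}\ell(w,z).
\]
By convexity, $\ell\ge0$ on $\T\times\overline\Omega$. Also, by Parseval's formula,
\begin{equation}\label{E:ellmeans}
\int\ell(w,z)\,dm(w)=2a,\qquad \int\ell(w,\psi(\zeta))\,dm(\zeta)=\ell(w,0).
\end{equation}

We recall a classical construction from the theory of Faber polynomials (see \cite{Po65}). The function
\[
Q(\zeta,w):=\frac{\nu(w)}{\psi(w)-\psi(\zeta)}-\frac{w}{w-\zeta}
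\]
is holomorphic near $\{1\le|\zeta|\le\infty\}\times\{1\le|w|\le\infty\}$. It vanishes when either variable is infinite, and
\begin{equation}\label{E:Qexp}
Q(\zeta,w)=(w-\nu(w))/\zeta+O(\zeta^{-2})\quad(\zeta\to\infty).
\end{equation}
Hence the \emph{double-layer kernel} $k:=1+2\Re Q$ on $\T^2$ has mean $1$ in each variable. For $\zeta\ne w$ we have $\Re(w/(w-\zeta))=1/2$, so
\begin{equation}\label{E:klower}
k(\zeta,w)=\frac{\ell(w,\psi(\zeta))}{|\psi(w)-\psi(\zeta)|^2}\ge\frac{\ell(w,\psi(\zeta))}{16}\ge0.
\end{equation}
Let $\phi$ be holomorphic near the closed unit disk, with $\phi(0)=0$. Then
\[
\cK\phi(\zeta):=\int k(\zeta,w)\phi(w)\,dm(w)=\int Q(\zeta,w)\phi(w)\,dm(w)
\]
has only negative frequencies. If $r>1$ is close to $1$, then
\begin{equation}\label{E:faber}
h(z):=\frac1{2\pi i}\int_{|w|=r}\frac{\psi'(w)\phi(w)}{\psi(w)-z}\,dw
\quad\text{satisfies}\quad h\circ\psi=\phi+\cK\phi\ \text{ on }\T,
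\end{equation}
and $h$ is holomorphic near $\overline\Omega$.

As $k$ is doubly stochastic, $\cK$ is a contraction in $L^2(m)$. The following theorem bounds the defect from below.

\begin{theorem}\label{T:poincare}
With $\phi$ as above, set $\cE(\phi):=\|\phi\|_2^2-\|\cK\phi\|_2^2$. Then
\[
\int(a+\Lambda)|\phi|^2\,dm\lesssim\cE(\phi).
\]
\end{theorem}

It will be important that the implied constant does not deteriorate when $\Omega$ is thin. This rests on the following geometric lemma.

\begin{lemma}\label{L:geometry}
With the notation above:
\begin{enumerate}[\normalfont(i)]
\item $1-|\psi_1|^2\le 4a/3$ and $\sum_{j\ge2}\sqrt j\,|\psi_j|\le\sqrt a$;
\item $\Lambda(w)\le16$ and $\Lambda(w)\le(1+4\pi)\ell(w,0)$ for all $w\in\T$;
\item $\diam\Omega\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity makes $\arg\nu(e^{i\theta})$ increasing, so $\Re(w\nu'\overline\nu)\ge0$ on $\T$. Integrating gives $\sum_{j\ge1}j^3|\psi_j|^2\le1$. Thus, with $b:=1-|\psi_1|^2$, we have
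\[
b-a=\sum_{j\ge2}j|\psi_j|^2\le\frac b4,
\qquad
\Bigl(\sum_{j\ge2}\sqrt j\,|\psi_j|\Bigr)^2\le b\sum_{j\ge2}\frac1{j^2}\le\frac{3b}4\le a.
\]
This proves (i).

By \eqref{E:Qexp}, $w-\nu(w)=\int k(\zeta,w)\zeta\,dm(\zeta)$. Therefore $|\nu|\le2$ and $\Lambda\le16$.

Consider the ellipse $E:=\{z+\psi_1\overline z:|z|\le1\}$, which has area $\pi b$. If $|z|\le1$, then
\[
\tfrac12(z+\psi_1\overline z)=\int\psi(w)\bigl(1+\Re(z\overline w)\bigr)\,dm(w)\in\overline\Omega.
\]
So $\frac12E\subset\overline\Omega$, which proves (iii). Apply a real-linear map carrying $E$ onto the unit disk. The image of $\overline\Omega$ is convex, has area at most $\pi$, and contains the disk of radius $1/2$ about $0$. If it contains a point of modulus $R$, then it contains a triangle of area $R/2$, so $R\le2\pi$. Consequently $-z/(4\pi)\in\frac12E\subset\overline\Omega$ for all $z\in\overline\Omega$. As $\ell(w,\cdot)$ is affine, the inequality $\ell(w,-z/(4\pi))\ge0$ says that $\ell(w,z)\le(1+4\pi)\ell(w,0)$. This completes the proof of (ii).
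\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poincare}]
Write $\chi:=\cK\phi$ and $\cE:=\cE(\phi)$. Since $k$ is doubly stochastic, $\cE=\iint k(\zeta,w)|\phi(w)-\chi(\zeta)|^2\,dm\,dm$. So, by \eqref{E:klower},
\begin{equation}\label{E:energy}
\iint\ell(w,\psi(\zeta))\,|\phi(w)-\chi(\zeta)|^2\,dm(w)\,dm(\zeta)\le16\cE.
\end{equation}
Define
\[
L(\zeta):=\frac1{2a}\int\ell(w,\psi(\zeta))\phi(w)\,dm(w).
\]
Jensen's inequality, \eqref{E:ellmeans} and \eqref{E:energy} give
\begin{equation}\label{E:Lchi}
a\|L-\chi\|_2^2\le8\cE.
\end{equation}

We next show that $\|\chi\|_2\le9\|L-\chi\|_2$. Let $\chi_1$ be the coefficient of $\zeta^{-1}$ in $\chi$. We have $\int\overline\nu\phi\,dm=\phi'(0)$ and, by \eqref{E:Qexp}, $\int\nu\phi\,dm=-\chi_1$. Therefore
\[
2aL=\text{constant}-\phi'(0)\psi+\chi_1\overline\psi.
\]
Put $\mu:=\chi_1/(2a)$ and $\lambda:=\mu\overline{\psi_1}-\phi'(0)/(2a)$. The parts of $L$ with positive and negative frequencies are, respectively,
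\[
L_+=\lambda\zeta+\mu\overline\rho,
\qquad
L_-=\mu(1-|\psi_1|^2)\overline\zeta+\lambda(\psi_1\overline\zeta+\rho)-\mu\overline{\psi_1}\rho.
\]
By Lemma~\ref{L:geometry}(i), the first term of $L_-$ has norm at most $\frac23\|\chi\|_2$. Each of the other two has norm at most $\|L_+\|_2$, because $\|\psi_1\overline\zeta+\rho\|_2\le1$ and $\|L_+\|_2^2=|\lambda|^2+\|\mu\rho\|_2^2$. As $\chi$ has only negative frequencies,
\[
\|\chi\|_2\le\|\chi-L_-\|_2+\tfrac23\|\chi\|_2+2\|L_+\|_2\le\tfrac23\|\chi\|_2+3\|L-\chi\|_2,
\]
as required.

Together with \eqref{E:Lchi}, this yields $a\|\chi\|_2^2\lesssim\cE$. Hence $a\|\phi\|_2^2=a\|\chi\|_2^2+a\cE\lesssim\cE$. Finally, by \eqref{E:ellmeans} and \eqref{E:energy},
\[
\int\ell(w,0)|\phi(w)|^2\,dm=\iint\ell(w,\psi(\zeta))|\phi(w)|^2\,dm\,dm\le32\cE+4a\|\chi\|_2^2\lesssim\cE.
\]
Lemma~\ref{L:geometry}(ii) allows us to replace $\ell(w,0)$ by $\Lambda(w)$.
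\end{proof}

\section{Application to numerical ranges}\label{S:nr}

Let $M_d$ denote the complex $d\times d$ matrices, with the operator norm $\|\cdot\|$. The numerical range of $A\in M_n$ is $W(A):=\{\langle Ax,x\rangle:\|x\|=1\}$. If $f=(f_{ij})$ is an $M_d$-valued function holomorphic near the spectrum of $A$, then $f(A)$ denotes the block matrix $(f_{ij}(A))$, acting on $(\mathbb C^n)^d$.

For a compact convex set $K$ with more than one point, we define
\[
\varepsilon(K):=\inf_E\frac{d_H(K,E)}{\diam K},
\]
where $d_H$ is the Hausdorff distance and $E$ runs over all closed filled ellipses. This quantity is continuous in $K$ and invariant under similarities. It vanishes exactly for ellipses and line segments. We set $\varepsilon(K):=0$ if $K$ is a point. Our main result is as follows.

\begin{theorem}\label{T:main}
There is an absolute constant $c>0$ with the following property. If $A$ is a square matrix, $K$ is a compact convex set containing $W(A)$, and $p$ is a matrix-valued polynomial, then
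\begin{equation}\label{E:main}
\|p(A)\|\le\bigl(2-c\,\varepsilon(K)^2\bigr)\max_{z\in K}\|p(z)\|.
\end{equation}
\end{theorem}

The first two steps of the proof follow the scheme of \cite{OAI26}, as described in \cite{PT26}, except that we retain the remainder terms. The other two steps show that these remainders control the shape of the domain.

We also need an orthogonality property of extremal functions. For $d=1$ it is \cite[Proposition~2.2]{CGH14}, which is used in \cite{MMORR} as well. For the matrix-valued setting, compare the variational argument in \cite{ACV26}, credited there to Hartz and McCarthy.

\begin{lemma}\label{L:orth}
Let $\Omega$ be a domain containing the spectrum of $A$. Suppose that $f$ maximizes $\kappa:=\|f(A)\|$ among holomorphic $f:\Omega\to M_d$ with $\|f\|\le1$, and that $\kappa>1$. Let $x=(x_j)$ and $y=(y_j)$ be unit vectors in $(\mathbb C^n)^d$ such that
\begin{equation}\label{E:singular}
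f(A)x=\kappa y,\qquad f(A)^*y=\kappa x.
\end{equation}
Then $\langle x_j,y_i\rangle=0$ for all $i,j$.
\end{lemma}

\begin{proof}
For $M\in M_d$ and real $t$, put $f_t:=f+t(M-fM^*f)$. Uniformly on $\Omega$,
\[
I-f_t^*f_t=(I-tM^*f)^*(I-f^*f)(I-tM^*f)+O(t^2),
\]
so $\|f_t\|\le1+O(t^2)$. By maximality,
\[
\kappa+t(1-\kappa^2)\Re\langle(M\otimes I)x,y\rangle=\Re\langle f_t(A)x,y\rangle\le\kappa+O(t^2).
\]
Hence $\Re\langle(M\otimes I)x,y\rangle=0$ for every $M$, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The result is trivial if $K$ is a point. Otherwise, the level curves of the exterior conformal map of $K$ bound analytic convex domains decreasing to $K$. So it suffices to treat the case $K=\overline\Omega$, where $\Omega$ is as in \S\ref{S:poincare} and $W(A)\subset\Omega$.

Fix $d$. By Montel's theorem, there is a holomorphic $f:\Omega\to M_d$ maximizing $\kappa:=\|f(A)\|$ subject to $\|f\|\le1$. Set $\delta:=4-\kappa^2$. We shall prove that
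\begin{equation}\label{E:goal}
\|\rho\|_\infty^2\lesssim\delta.
\end{equation}
This is enough. Indeed, by \eqref{E:psi}, $\overline\Omega$ is within Hausdorff distance $\|\rho\|_\infty$ of an ellipse, and $\diam\Omega\ge1$. Thus \eqref{E:goal} gives $\varepsilon(\overline\Omega)^2\lesssim\delta\le4(2-\kappa)$.

By Lemma~\ref{L:geometry}(i), we have $\|\rho\|_\infty^2\le a\le1$, so we may suppose that $\kappa>1$. Choose $x,y$ as in Lemma~\ref{L:orth}, and let $X,Y$ be the $n\times d$ matrices with columns $x_j$ and $y_j$. Then $Y^*X=0$. Put $s_0:=X^*X$ and $t_0:=Y^*Y$.

In the rest of the proof, $|\cdot|$ denotes the Hilbert--Schmidt norm of a matrix, and $L^p$-norms are computed with respect to it. Multiplying $x$ and $y$ by the same positive number, we arrange that $|s_0|^2+|t_0|^2=1$. We may also suppose that $|s_0|^2\ge1/2$. If not, then we reflect $\Omega$ in the real axis and replace $A,f(z),x,y$ by $A^*,f(\overline z)^*,y,x$.

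Define
\[
R(w):=\nu(w)(\psi(w)I-A)^{-1},\qquad P(w):=R(w)+R(w)^*.
\]
The function $R$ is holomorphic near $\{1\le|w|\le\infty\}$, with $R(\infty)=I$. Cauchy's formula reads $h(A)=\int(h\circ\psi)R\,dm$ for scalar $h\in H^\infty(\Omega)$. The function $P$ is the operator double-layer potential of \cite{DD99}. On $\T$ we have $(\psi I-A)^*P(\psi I-A)=2\Re(\overline\nu(\psi I-A))$. Since $W(A)\subset\Omega$, it follows that
\begin{equation}\label{E:P}
P\ge0\quad\text{and}\quad\|P^{1/2}(\psi I-A)\|\le\Lambda^{1/2}.
\end{equation}
Write
\[
X^*RX=s_0+s,\qquad Y^*RY=t_0+t,\qquad Y^*RX=g,\qquad X^*RY=q.
\]
The $M_d$-valued functions $s,t,g,q$ have only negative frequencies. Bars will denote entrywise conjugates. We apply $\cK$ entrywise, and sum $\cE$ over the entries. Set
\[
\tau:=\|s\|_2^2+\|t\|_2^2,\qquad \cE_0:=\cE(\overline s)+\cE(\overline t).
\]

\medskip
\emph{Step 1: a lower bound for $g$.}
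By \eqref{E:faber}, there is an $M_d$-valued function $h$, holomorphic near $\overline\Omega$, with $h\circ\psi=\overline{s_0}+\frac12(\overline s+\cK\overline s)$ on $\T$. Put $N:=|s_0|^2+\frac12\|s\|_2^2$. By Parseval's formula,
\[
\langle h(A)x,x\rangle=\int\sum_{i,j}(h_{ij}\circ\psi)(s_0+s)_{ij}\,dm=N,
\qquad
\|h\circ\psi\|_2^2=N-\tfrac14\cE(\overline s).
\]
Using \eqref{E:singular} and $\|f\|\le1$, we get
\[
\kappa N=\langle(fh)(A)x,y\rangle=\int\sum_{i,j}((fh)_{ij}\circ\psi)\,g_{ij}\,dm\le\|h\circ\psi\|_2\|g\|_2.
\]
Hence $2\kappa^2N\le\kappa^2\|h\circ\psi\|_2^2+\|g\|_2^2$, that is,
\[
\|g\|_2^2\ge\kappa^2\bigl(|s_0|^2+\tfrac12\|s\|_2^2+\tfrac14\cE(\overline s)\bigr).
\]
The identity $\langle(hf)(A)x,y\rangle=\kappa\langle h(A)y,y\rangle$ leads to the same bound with $t_0,t$ in place of $s_0,s$. Adding the two, we obtain
\begin{equation}\label{E:glower}
2\|g\|_2^2\ge\kappa^2(1+\tau/2+\cE_0/4).
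\end{equation}

\medskip
\emph{Step 2: the remainders are small.}
Set $Z:=XX^*-YY^*$ and $D:=|P^{1/2}ZP^{1/2}|$. Then
\[
D^2=|X^*PX|^2+|Y^*PY|^2-2|X^*PY|^2,
\]
where $X^*PX=2s_0+s+s^*$, $Y^*PY=2t_0+t+t^*$ and $X^*PY=q+g^*$. Integrating gives
\begin{equation}\label{E:D}
\|D\|_2^2=4+2\tau-2\|g\|_2^2-2\|q\|_2^2.
\end{equation}
Combining this with \eqref{E:glower} and $\kappa>1$, we find that
\[
\|D\|_2^2+2\|q\|_2^2+\cE_0/4\le\delta(1+\tau/2).
\]
In particular $\delta\ge0$. By Theorem~\ref{T:poincare}, $a\tau\lesssim\cE_0$. If $\tau>1$, then it follows that $a\lesssim\delta$, and \eqref{E:goal} holds because $\|\rho\|_\infty^2\le a$.

From now on, suppose that $\tau\le1$. Theorem~\ref{T:poincare} then gives
\begin{equation}\label{E:small}
\|D\|_2^2+\|q\|_2^2+\int(a+\Lambda)|s|^2\,dm\lesssim\delta.
\end{equation}
Also $\|X^*PX\|_2$ and $\|Y^*PY\|_2$ are bounded by absolute constants, and so is $\|g\|_2$, by \eqref{E:D}.

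\medskip
\emph{Step 3: an approximate identity.}
Set $U:=X^*P(\psi I-A)X$ and $V:=Y^*P(\psi I-A)X$. By the definition of $Z$,
\begin{equation}\label{E:key}
\tr\bigl(X^*PZP(\psi I-A)X\bigr)=\tr\bigl((2s_0+s+s^*)U\bigr)-\tr\bigl((q+g^*)V\bigr).
\end{equation}
Let $|M|_4:=|M^*M|^{1/2}$ be the Schatten $4$-norm, and put $\sigma:=|P^{1/2}X|_4+|P^{1/2}Y|_4$. By the last sentence of Step~2, $\|\sigma\|_4\lesssim1$. Since $|X|_4\le1$, it follows from \eqref{E:P} that $|P^{1/2}(\psi I-A)X|_4\le\Lambda^{1/2}$.

H\"older's inequality for Schatten norms now shows that $|U|,|V|\le\sigma\Lambda^{1/2}$, and that the left-hand side of \eqref{E:key} has modulus at most $\sigma D\Lambda^{1/2}$. So the function $\Theta:=\tr(2s_0U-g^*V)$ satisfies
\[
|\Theta|\le\sigma\Lambda^{1/2}(D+2|s|+|q|).
\]
By \eqref{E:small} and the bound $\Lambda\le16$, we conclude that
\begin{equation}\label{E:Theta}
\|\Theta\|_{4/3}\le\|\sigma\|_4\,\bigl\|\Lambda^{1/2}(D+2|s|+|q|)\bigr\|_2\lesssim\sqrt\delta.
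\end{equation}

\medskip
\emph{Step 4: recovering $\rho$ from $\Theta$.}
By \eqref{E:psi},
\[
P(\psi I-A)=\nu I+\rho R^*+F,\qquad F:=R^*\bigl((w+\psi_1\overline w)I-A\bigr),
\]
and all the frequencies of $F$ are at least $-1$. As $Y^*X=0$, we have
\[
U=(\nu+\rho)s_0+\rho s^*+X^*FX,\qquad V=\rho q^*+Y^*FX.
\]
Fix $\zeta$ with $|\zeta|>1$, and set
\[
\phi(w):=\frac w\zeta\log\Bigl(1-\frac w\zeta\Bigr)=\sum_{j\ge2}\frac{(w/\zeta)^j}{1-j}.
\]
Then $\|\phi\|_4\lesssim1$. For $j\ge2$, the coefficient of $w^{-j}$ in $\nu+\rho$ is $(1-j)\psi_j$, so $\int\phi\,(\nu+\rho)\,dm=\rho(\zeta)$. The terms of $\phi\Theta$ involving $F$ have only positive frequencies, and they integrate to zero. Therefore
\begin{equation}\label{E:recover}
\int\phi\Theta\,dm=2|s_0|^2\rho(\zeta)+\int\phi\rho\,\tr(2s_0s^*-g^*q^*)\,dm.
\end{equation}
The trace in the last integral has only positive frequencies, so we may replace $\phi\rho$ there by its negative-frequency part. By Lemma~\ref{L:geometry}(i), that part is bounded in modulus by
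\[
\sum_{j\ge2}|\psi_j|\sum_{2\le i<j}\frac1{i-1}\le2\sum_{j\ge2}\sqrt j\,|\psi_j|\le2\sqrt a.
\]
So the last integral in \eqref{E:recover} has modulus at most $2\sqrt a\,(2\|s\|_2+\|g\|_2\|q\|_2)$, which is $\lesssim\sqrt\delta$ by \eqref{E:small}. The left-hand side of \eqref{E:recover} has modulus $\lesssim\sqrt\delta$ by \eqref{E:Theta}. Since $2|s_0|^2\ge1$, we obtain $|\rho(\zeta)|\lesssim\sqrt\delta$ whenever $|\zeta|>1$. This proves \eqref{E:goal}, and with it the theorem.
\end{proof}

\begin{remarks}
(i) The theorem extends to bounded Hilbert-space operators. To estimate $p(A)x$, compress $A$ to the span of the vectors $A^ix_j$ with $i\le\deg p$. By Runge's theorem, $p$ may also be replaced by any function holomorphic near $K$.

\medskip

(ii) The closest earlier result is Jin's rigidity theorem \cite{Ji26b} (see also the account in \cite{ACV26}): if the best scalar constant for an individual matrix $A$ on $W(A)$ is exactly $2$, then $W(A)$ is a disk. That statement gives no gap independent of the dimension. In fact, Proposition~\ref{P:sharp} below shows that disks must be replaced by ellipses in any dimension-free version. The stability results of \AA hag, Czy\.z and Virtanen \cite{ACV26} concern the structure of $p(A)$ and of representing measures, rather than the shape of $W(A)$.

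\medskip

(iii) Malman, Mashreghi, O'Loughlin and Ransford \cite{MMOR} used a strict contraction property of the double-layer potential, in the uniform norm, to lower the older constant $1+\sqrt2$ on each fixed domain. Theorem~\ref{T:poincare} is a quantitative $L^2$ property of the same kind.
\end{remarks}

\section{Domains with constant two}\label{S:two}

Let $\Omega\ne\mathbb C$ be a convex domain, possibly unbounded. Following \cite{Cr16}, we write $C(\Omega)$ for the supremum of $\|f(A)\|$ over all square matrices with $W(A)\subset\Omega$ and all holomorphic $f$ with $|f|\le1$ on $\Omega$. Allowing matrix-valued $f$ gives $\Ccb(\Omega)$. Thus $C(\Omega)\le\Ccb(\Omega)\le2$. Both constants are known to equal $2$ for a disk \cite{BCD06} and for a strip \cite{PT26}. The next theorem gives the complete list.

\begin{theorem}\label{T:two}
For a convex domain $\Omega\ne\mathbb C$, the following are equivalent:
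\begin{enumerate}[\normalfont(i)]
\item $C(\Omega)=2$;
\item $\Ccb(\Omega)=2$;
\item either $\Omega$ is an ellipse, or $\Omega$ is unbounded and contains no infinite sector of positive angle.
\end{enumerate}
\end{theorem}

We first record two families of examples. They show that the gain in \eqref{E:main} must vanish for every ellipse, and that the exponent $2$ cannot be reduced.

\begin{proposition}\label{P:sharp}
\begin{enumerate}[\normalfont(i)]
\item For every ellipse $E$, there are matrices $A_N$ with $W(A_N)=E$ and scalar polynomials $p_N$ such that $\|p_N(A_N)\|/\max_E|p_N|\to2$.
\item There are $4\times4$ matrices $A_t$ and scalar cubics $p_t$ such that, as $t\to0^+$,
\[
\varepsilon(W(A_t))\asymp t\quad\text{and}\quad\|p_t(A_t)\|\ge\bigl(2-O(t^2)\bigr)\max_{W(A_t)}|p_t|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $N\ge2$, let $T$ be Crabb's matrix \cite{Cr71}. This is the forward weighted shift on the orthonormal basis $e_0,\dots,e_N$ with weights $\sqrt2,1,\dots,1,\sqrt2$. The positive unit vector $v:=N^{-1/2}(2^{-1/2},1,\dots,1,2^{-1/2})$ is fixed by $\Re T$. By the Perron--Frobenius theorem and a diagonal unitary conjugation, the largest eigenvalue of $\Re(e^{-i\theta}T)$ is $1$. It is simple, with eigenvector $\sum_je^{-ij\theta}v_je_j$. In particular, $W(T)$ is the closed unit disk.

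(i) We may suppose that $E=\{z+\beta\overline z:|z|\le1\}$ with $0\le\beta<1$. Then $A_N:=T+\beta T^*$ has numerical range $E$. Let $p_N$ be the monic polynomial satisfying $p_N(w+\beta/w)=w^N+(\beta/w)^N$. We have $\max_E|p_N|=1+\beta^N$ and $\langle p_N(A_N)e_0,e_N\rangle=\langle T^Ne_0,e_N\rangle=2$.

(ii) Take $N=3$, $A_t:=T+3\sqrt2\,t\,e_0e_2^*$ and $p_t(z):=z^3-3t$. Then $\langle p_t(A_t)e_0,e_3\rangle=2$. By first-order perturbation of a simple eigenvalue, the support function of $W(A_t)$ is $1+t\cos3\theta+O(t^2)$, uniformly in $\theta$. If $re^{i\theta}\in\partial W(A_t)$, then $1-O(t)\le r\le1+t\cos3\theta+O(t^2)$, whence
\[
|p_t(re^{i\theta})|^2=r^6-6tr^3\cos3\theta+9t^2\le1+O(t^2).
\]
The Hausdorff distance between compact convex sets is the uniform distance between their support functions. Since an ellipse has a centre of symmetry, the third Fourier coefficient of its support function is zero. Hence $\varepsilon(W(A_t))\asymp t$.
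\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
The implication (i)$\Rightarrow$(ii) is clear.

\medskip

(ii)$\Rightarrow$(iii): Let $W(A)\subset\Omega$. If $\Omega$ is bounded, then some homothetic copy $K$ of $\overline\Omega$ satisfies $W(A)\subset K\subset\Omega$. By Theorem~\ref{T:main}, $\Ccb(\Omega)\le2-c\,\varepsilon(\overline\Omega)^2$, so $\Omega$ is an ellipse.

If $\Omega$ contains a sector, then by convexity there is a non-degenerate closed triangle $\Delta$, with a vertex at $0$, such that $\Omega+t\Delta\subset\Omega$ for all $t>0$. Apply Theorem~\ref{T:main} with $K=W(A)+t\Delta$ and let $t\to\infty$. This gives $\Ccb(\Omega)\le2-c\,\varepsilon(\Delta)^2<2$.

\medskip

(iii)$\Rightarrow$(i): For ellipses, use Proposition~\ref{P:sharp}(i), shrinking $A_N$ slightly towards the centre.

Next consider the strip $\Sigma:=\{|\Im z|<1\}$. The lower bound is due to Putinar and Tsikalas \cite{PT26}, who adapted the weighted shifts of \cite{Ts22}. Here is a version for matrices. Let $A=-i\,d/dt$ act on the trigonometric polynomials $u$ of period $2L$ and degree at most $N$, with squared norm $\int_{-L}^L|u|^2e^{2|t|}\,dt$. Integration by parts shows that $W(A)\subset\overline\Sigma$. The matrix $\cos(LA)$ is translation by $L$, and its norm tends to $e^L$ as $N\to\infty$. On the other hand, $|\cos Lz|\le\cosh L$ on $\Sigma$. Considering $rA$ with $r\to1^-$, and letting $L\to\infty$, we get $C(\Sigma)=2$.

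Finally, let $\Omega$ be unbounded and contain no sector. After a rigid motion, $[0,\infty)\subset\Omega$. For $t\ge0$, the section $\{y:t+iy\in\Omega\}$ is an interval $(-g_-(t),g_+(t))$. The functions $g_\pm$ are finite and $o(t)$, since otherwise $\Omega$ would contain a sector. They are positive and concave on $[0,\infty)$, so
\[
|g_\pm(t+u)-g_\pm(t)|\le g_\pm(t)|u|/t\quad(|u|\le t).
\]
Translate and dilate $\Omega$ so that its section at $t$ becomes the segment $(-i,i)$, and call the result $\Omega_t$. The last estimate shows that $\Omega_t\to\Sigma$ in the sense of Carath\'eodory as $t\to\infty$. So the conformal maps $\chi_t:\Omega_t\to\Sigma$ with $\chi_t(0)=0$ and $\chi_t'(0)>0$ tend locally uniformly to the identity. If $W(A)\subset\Sigma$ and $f\in H^\infty(\Sigma)$, then $W(A)\subset\Omega_t$ for large $t$, and $(f\circ\chi_t)(A)\to f(A)$. As $C(\Omega_t)=C(\Omega)$, we conclude that $C(\Omega)\ge C(\Sigma)=2$.
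\end{proof}

\section{Sectors}\label{S:sectors}

When the constant is less than $2$, one would like to know its value. We now consider this question for the sectors $S_\alpha:=\{z\ne0:|\arg z|<\alpha\}$. Putinar and Tsikalas \cite[Theorem~C and the discussion following it]{PT26} proved that
\begin{equation}\label{E:PT}
2^{1-2\alpha/\pi}\le C(S_\alpha)\le\Ccb(S_\alpha)\le2\Bigl(1-\frac{2\alpha}\pi\Bigr)^{1/2}\quad(0<\alpha\le\pi/4).
\end{equation}
(Their theorem is phrased for rational functions, which give the same constants by Runge's theorem.) The two ends of \eqref{E:PT} agree only at $\alpha=\pi/4$, where both equal $\sqrt2$. They also show that their method cannot give a better upper bound. We obtain the following improvement.

\begin{theorem}\label{T:sectors}
Let $N\in\{2,4,8,\dots\}$. If $0<\alpha\le\pi/(2N)$, then
\begin{equation}\label{E:sectors}
\Ccb(S_\alpha)\le2\Bigl(1-\frac{N\alpha}\pi\Bigr)^{1/N}.
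\end{equation}
In particular, if $\alpha=\pi/(2N)$, then $C(S_\alpha)=\Ccb(S_\alpha)=2^{1-2\alpha/\pi}$.
\end{theorem}

The proof uses two lemmas. The first is a standard kind of duality consequence of Agler's interpolation theorem. We write $\Pi$ for the open right half-plane.

\begin{lemma}\label{L:extension}
Let $0<\alpha<\pi/2$ and $\omega:=ie^{-i\alpha}$. If $g:S_\alpha\to M_d$ is holomorphic and $\|g\|\le1$, then there is a holomorphic $G:\Pi^2\to M_d$ such that $\|G\|\le\Ccb(S_\alpha)$ and $G(\omega z,\overline\omega z)=g(z)$ for all $z\in S_\alpha$.
\end{lemma}

\begin{proof}
Put $C:=\Ccb(S_\alpha)$. By Montel's theorem and the identity principle, it suffices to achieve the equality at an arbitrary finite set of points $z_j$. Write $g_j:=g(z_j)$. We use the matrix-valued form of Agler's theorem \cite[Chapter~11]{AM02}, \cite{BT98}, transferred from the bidisk to $\Pi^2$. It says that such a $G$ exists if and only if there are positive semidefinite block matrices $\Gamma,\Gamma'$ with
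\[
C^2I-g_ig_j^*=(\omega z_i+\overline{\omega z_j})\Gamma_{ij}+(\overline\omega z_i+\omega\overline{z_j})\Gamma'_{ij}\quad\text{for all }i,j.
\]
The possible right-hand sides form a convex cone. It is closed, because their diagonal blocks control $\Gamma$ and $\Gamma'$.

Suppose that the left-hand side is not in this cone, and let $J$ be the block diagonal matrix with blocks $z_jI$. By separation, there is a Hermitian block matrix $H$ such that
\[
\Re(\omega HJ)\ge0,\qquad\Re(\overline\omega HJ)\ge0,\qquad\sum_{i,j}\tr\bigl(H_{ji}(C^2I-g_ig_j^*)\bigr)<0.
\]
Adding a small positive multiple of the identity to $H$, we make the first two matrices positive definite. Then $H$ is positive definite by Lyapunov's theorem, and $A:=H^{1/2}JH^{-1/2}$ satisfies $W(A)\subset S_\alpha$.

Let $e_{jl}$ be the $l$-th basis vector of the $j$-th block, and put $x_l:=\sum_jH^{1/2}e_{jl}$ for $1\le l\le d$. Since $AH^{1/2}e_{jl}=z_jH^{1/2}e_{jl}$, the negative sum above equals $C^2\|x\|^2-\|g^{\mathsf T}(A)x\|^2$. As the transpose $g^{\mathsf T}$ also has norm at most $1$, this contradicts the definition of $C$.
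\end{proof}

\begin{lemma}\label{L:submult}
If $0<\alpha,\beta<\pi/2$, then
\[
\Ccb(S_{2\alpha\beta/\pi})\le\Ccb(S_\alpha)\,\Ccb(S_\beta)^{2\alpha/\pi}.
\]
\end{lemma}

\begin{proof}
Set $r:=\pi/(2\beta)$, $\gamma:=\alpha/r$ and $C:=\Ccb(S_\alpha)$. Let $W(A)\subset S_\gamma$, and let $f:S_\gamma\to M_d$ be holomorphic with $\|f\|\le1$. Let $G$ be the extension of $g(z):=f(z^{1/r})$ given by Lemma~\ref{L:extension}.

The matrices $B_\pm:=\pm\Im(e^{\pm i\gamma}A)/\sin2\gamma$ are positive definite. For $0<\Im s\le\beta$, define
\[
A_s:=e^sB_++e^{-s}B_-,\qquad f_s(z):=G(ie^{-rs}z^r,-ie^{rs}z^r)\quad(z\in S_{\Im s}).
\]
Both arguments of $G$ lie in $\Pi$, because $2r\Im s\le\pi$. Thus $\|f_s\|\le C$. Also $W(A_s)\subset S_{\Im s}$, and we have $A_{i\gamma}=A$ and $f_{i\gamma}=f$.

The function $u(s):=f_s(A_s)$ is holomorphic for $0<\Im s<\beta$ and continuous up to the line $\Im s=\beta$. It is bounded by $2C$, by Theorem~\ref{T:main}, and on that line it is bounded by $C\,\Ccb(S_\beta)$.

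Now let $s_0$ be real. The entire function $s\mapsto A_s$ is Hermitian on the real axis. By Rellich's theorem \cite[Chapter~II, \S6]{Ka76}, near $s_0$ it is diagonalized by a holomorphic matrix function $V(s)$ that is unitary for real $s$. For nearby $s$ with $\Im s>0$, we get $\|u(s)\|\le C\|V(s)\|\|V(s)^{-1}\|$. Hence $\limsup_{s\to s_0}\|u(s)\|\le C$.

The three-lines theorem now gives $\|f(A)\|=\|u(i\gamma)\|\le C\,\Ccb(S_\beta)^{\gamma/\beta}$. Since $\gamma/\beta=2\alpha/\pi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sectors}]
Apply Lemma~\ref{L:submult} to the pair of angles $\pi/4$ and $2\alpha$. Since $\Ccb(S_{\pi/4})=\sqrt2$, we obtain
\begin{equation}\label{E:doubling}
\Ccb(S_\alpha)^2\le2\,\Ccb(S_{2\alpha})\quad(0<\alpha<\pi/4).
\end{equation}
For $N=2$, the bound \eqref{E:sectors} is part of \eqref{E:PT}, and \eqref{E:doubling} carries it from $N$ to $2N$. When $\alpha=\pi/(2N)$, its right-hand side equals $2^{1-1/N}$, which is the lower bound in \eqref{E:PT}.
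\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{T:main} is effective, but we have not tried to optimize the constant $c$. It does not yield the exact value of $C(\Omega)$ for any bounded domain other than an ellipse.

We expect that $C(S_\alpha)=\Ccb(S_\alpha)=2^{1-2\alpha/\pi}$ for all $\alpha\le\pi/4$, but we have been able to prove this only for the angles in Theorem~\ref{T:sectors}. By \eqref{E:doubling}, it would suffice to treat $\pi/8<\alpha<\pi/4$. The formula fails for $\pi/4<\alpha<\pi/2$, where the lower bound $\pi\sin\alpha/(2\alpha)$ of \cite[Lemma~4.1]{Cr16} is larger.

\end{document}
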